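\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ind}{ind}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}

\title{The 2-microlocal spectrum of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
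For every L\'evy process with a positive Blumenthal--Getoor exponent, we characterise the functions that occur as 2-microlocal frontiers of the sample paths, and we give the Hausdorff dimension of the set of times at which each one occurs. We obtain the exact dimension of the oscillating singularities, for which Balan\c{c}a gave a general upper bound, and the joint spectrum of the H\"older and oscillating exponents. Both are expressed through exponents which measure how often finitely many jumps cancel. The oscillating exponent is shown to equal the lacunarity exponent at all times, so this also gives the joint analysis asked for by Jaffard, Sa\"es, Ben Nasr, Palacin and Billat. Closed formulas follow for symmetric processes, stable processes and the linear fractional stable motion.
\end{abstract}

\section{Introduction}

The H\"older regularity of a L\'evy process with infinitely many jumps changes from one time to the next. Multifractal analysis describes this through the size of the level sets of the pointwise exponent. Jaffard \cite{J99} computed their Hausdorff dimension by relating the exponent at $t$ to the rate at which jump times approach $t$. His result was refined by Durand \cite{D09}, and the approach was carried over to L\'evy fields \cite{DJ12} and to Markov processes with jumps \cite{BFJS,Y18}.

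\begin{definition}[Pointwise exponents]
Let $f:\R\to\R^d$ be locally bounded and $p\in(1,\infty]$. The \emph{$p$-exponent} $\alpha^{(p)}_{f,t}$ is the supremum of the $s\ge0$ such that, for some polynomial $P$,
\[
\rho^{-1/p}\|f-P\|_{L^p(B(t,\rho))}=O(\rho^s)\qquad(\rho\to0).
\]
The \emph{pointwise H\"older exponent} is $\alpha_{f,t}=\alpha^{(\infty)}_{f,t}$. The \emph{lacunarity exponent} \cite{AJLMW} is the right derivative at $q=0$ of $q\mapsto\alpha^{(1/q)}_{f,t}$.
\end{definition}

The H\"older exponent does not distinguish a cusp from an oscillation. A finer description is given by Bony's 2-microlocal spaces $C^{\sigma,s'}_t$, for which we refer to \cite{M98}. We only need negative orders $\sigma$, and we use the time-domain form of \cite{SLV}, as stated in \cite[Definition 3]{B14}. Write $[F]_{\gamma,J}$ for the $\gamma$-H\"older seminorm of $F$ on $J$, and $I^nf$ for an $n$-fold primitive of $f$.

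\begin{definition}\label{def:2ml}
Let $\lambda,s>0$ be non-integers and $n=\lceil\lambda\rceil$. Then $f\in C^{-\lambda,-\lambda-s}_t$ if there is a polynomial $P$ such that $[I^nf-P]_{n-\lambda,B(t,\rho)}=O(\rho^{\lambda+s})$ as $\rho\to0$.
\end{definition}

The \emph{2-microlocal frontier} $\sigma_{f,t}(s')=\sup\{\sigma:f\in C^{\sigma,s'}_t\}$ is concave, with slopes in $[0,1]$. It determines the \emph{weak scaling exponent} $\beta^w_{f,t}=\lim_{s'\to-\infty}(\sigma_{f,t}(s')-s')$. It also determines the \emph{oscillating exponent} $\beta^o_{f,t}$: the left derivative of $\sigma_{f,t}$ at $-\alpha_{f,t}$ is $1/(1+\beta^o_{f,t})$.

The joint spectrum of the H\"older and oscillating exponents is known for some wavelet series \cite{ABJM,J00}. For L\'evy processes, the closest earlier work is that of Balan\c{c}a \cite{B14}. He found that oscillations arise when two nearby jumps cancel, bounded the dimension of the oscillating singularities, and computed it for one-sided L\'evy measures and for two-sided power laws on $\R$. The survey \cite{JSBPB} observes that the singularities he constructed are lacunary, and lists the joint analysis of the H\"older and lacunarity exponents of L\'evy processes as an open problem.

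In this paper we compute the dimension of the level sets of the whole frontier, for an arbitrary L\'evy measure on $\R^d$ with positive Blumenthal--Getoor exponent (Section~\ref{sec:levy}). Pairs of jumps have to be replaced by arbitrary finite configurations. We show that the frontier can be read from a Fourier norm of these configurations, and that counting them in expectation gives the true dimension. Section~\ref{sec:lfsm} applies the results to the linear fractional stable motion.

\subsection{Statement of the main results}

Let $X$ be an $\R^d$-valued L\'evy process with Gaussian covariance $Q$ and L\'evy measure $\pi$. We assume that its Blumenthal--Getoor exponent
\[
\beta=\inf\Bigl\{\delta\ge0:\int_{|x|\le1}|x|^\delta\,\pi(\dd x)<\infty\Bigr\}
\]
is positive. Set $h_*=1/\beta$ if $Q=0$ and $h_*=1/2$ otherwise. Let $\Oc$ be the collection of nonempty open subsets of $(0,\infty)$. We use the convention $\dimH\emptyset=-\infty$, so a set of dimension $0$ is nonempty.

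The set $E_h=\{t>0:\alpha_{X,t}=h\}$ splits into the \emph{cusps} $\widetilde E_h$, where $\sigma_{X,t}(s')=(h+s')\wedge0$ for all $s'$, and the \emph{oscillating singularities} $\widehat E_h=E_h\setminus\widetilde E_h$. The result that we improve is the following \cite[Theorem 1 and Section 2.2]{B14}.

\begin{theoremA}[Balan\c{c}a]
With probability one, $E_h=\emptyset$ for $h>h_*$, and for all $h\le h_*$, $t\in E_h$ and $s'\in\R$,
\begin{equation}\label{eq:apriori}
(h+s')\wedge0\le\sigma_{X,t}(s')\le\frac{h+s'}{\max(1,2\beta h)}\wedge(h_*+s')\wedge0 .
\end{equation}
For $V\in\Oc$, $\dimH(\widetilde E_h\cap V)$ equals $\beta h$ if $h<h_*$ and $1$ if $h=h_*$. The set $\widehat E_h$ is empty unless $1/(2\beta)<h<h_*$, and then $\dimH\widehat E_h\le2\beta h-1$.
\end{theoremA}

It is convenient to encode the frontier by a \emph{profile} $\phi_t$, defined by $\phi_t(0)=\alpha_{X,t}$ and
\[
\sigma_{X,t}\bigl(-\lambda-\phi_t(\lambda)\bigr)=-\lambda,\qquad\lambda>0.
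\]
Equivalently, $\phi_t(\lambda)=\sup\{s:X\in C_t^{-\lambda,-\lambda-s}\}$ for $\lambda>0$. By \eqref{eq:apriori}, $\phi_t$ is a continuous, concave, non-decreasing map from $[0,\infty)$ to $[0,h_*]$, and it determines $\sigma_{X,t}$. Moreover,
\[
\alpha_{X,t}=\phi_t(0),\qquad\beta^o_{X,t}=\phi_t'(0+),\qquad\beta^w_{X,t}=\phi_t(\infty).
\]
Cusps are the times with a constant profile. Theorem A covers the cases $\phi_t(0)\in\{0,h_*\}$, in which $t$ is a cusp. We therefore let $\Phi$ be the set of continuous, concave, non-decreasing maps $\phi:[0,\infty)\to(0,h_*]$ with $\phi(0)<h_*$, and we study
\[
E(\phi)=\{t>0:\phi_t=\phi\},\qquad\phi\in\Phi .
\]

A \emph{$k$-pattern} is a point $(u_j,x_j)_{j\le k}$ of $([0,1]\times\R^d)^k$ with distinct $u_j$. We identify it with the measure $\nu=\sum_jx_j\delta_{u_j}$, and for any such finite sum we set
\[
N_\lambda(\nu)=\sup_{\xi\in\R}\,(1+|\xi|)^{-\lambda}\Bigl|\sum_jx_je^{i\xi u_j}\Bigr|,\qquad\lambda\ge0 .
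\]
Throughout the paper, $m$ is a positive integer and $\ell=2^{-m}$. A \emph{family} is a sequence $\Pc=(\Pc_m)$ of Borel sets of $k$-patterns, with $k$ fixed. Its \emph{index} is
\[
\ind\Pc=\limsup_{m\to\infty}\frac1m\log_2\bigl(\ell^{k-1}\,\Pi_k(\Pc_m)\bigr),\qquad\Pi_k=(\mathrm{Leb}\otimes\pi)^{\otimes k}.
\]
The quantity inside the logarithm is the expected number of occurrences of $\Pc_m$, per unit time, in consecutive intervals of length $\ell$. For a function $f$ and numbers $v,\lambda_0,z$, let $\Pc(k,v,f,\lambda_0,z)$ be the family defined by the conditions
\[
\min_j|x_j|>\ell^v,\qquad N_\lambda(\nu)\le\ell^{f(\lambda)}\ \text{ for all }\lambda\ge0,\qquad N_{\lambda_0}(\nu)\ge\ell^z .
\]
Finally, set
\begin{equation}\label{eq:D}
D(\phi)=\inf_{\lambda_0,\eps}\ \sup_{k\ge1}\ \ind\Pc\bigl(k,\ h_*-\eps,\ \phi-4\eps,\ \lambda_0,\ \phi(\lambda_0)+4\eps\bigr),
\end{equation}
where the infimum is over $\lambda_0\ge0$ and $\eps>0$ such that $6\eps<\min(\phi(0),h_*-\phi(\lambda_0))$.

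\begin{theorem}\label{th:main}
With probability one, for all $\phi\in\Phi$ and $V\in\Oc$,
\[
\dimH(E(\phi)\cap V)=\begin{cases}D(\phi)&\text{if }D(\phi)\ge0;\\-\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

In particular, the set of frontiers taken by a sample path is deterministic, and so is their spectrum.

For the oscillating exponent, the positions $u_j$ can be integrated out. For $k\ge2$, let $C_k(r,\eps)$ be the set of $(x_1,\dots,x_k)\in(\R^d)^k$ such that
\[
r^{1+2\eps}<|x_j|\le r\ \text{ for all }j,\qquad|x_1|>r/2,\qquad|x_1+\dots+x_k|\le r^{1+\eps}.
\]
We define the \emph{cancellation exponents} of $\pi$ by
\[
\kappa_k=\limsup_{\eps\to0}\kappa_k(\eps),\qquad\kappa_k(\eps)=\limsup_{i\to\infty}\frac1i\log_2\pi^{\otimes k}\bigl(C_k(2^{-i},\eps)\bigr).
\]
They satisfy $-\infty\le\kappa_k\le k\beta$. Hence, for $0<h<h_*$ and $\theta\ge0$, the following maximum exists in $[-\infty,1)$:
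\[
\Delta(h,\theta)=\max_{k\ge2}\ \bigl\{\kappa_kh-(k-1)(1+\theta)\bigr\}.
\]

\begin{theorem}\label{th:osc}
With probability one, for all $h\in(0,h_*)$ and $V\in\Oc$,
\begin{equation}\label{eq:osc}
\dimH(\widehat E_h\cap V)=\begin{cases}\Delta(h,0)&\text{if }\Delta(h,0)>0;\\-\infty&\text{otherwise.}\end{cases}
\end{equation}
Furthermore, for all $\theta>0$, the set $\{t\in E_h\cap V:\beta^o_{X,t}=\theta\}$ has dimension $\Delta(h,\theta)$ if $\Delta(h,\theta)>0$. It has dimension at most $0$ if $\Delta(h,\theta)=0$, and it is empty if $\Delta(h,\theta)<0$.
\end{theorem}

\begin{remark}
Thus $X$ has oscillating singularities if and only if $\kappa_kh_*>k-1$ for some $k\ge2$. The upper bound of Theorem A corresponds to the inequality $\kappa_k\le k\beta$. On $\R$, a cancelling tuple must contain both signs. So $\kappa_k=-\infty$ for a one-sided measure, while a two-sided power law with indices $\alpha_1,\alpha_2$ has $\kappa_2=\alpha_1+\alpha_2$ and $\kappa_k\le\kappa_2+(k-2)\beta$. In these two cases \eqref{eq:osc} reduces to Proposition 1 and Theorem 2 of \cite{B14}.
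\end{remark}

The next statement shows that Theorem~\ref{th:osc} also gives the joint spectrum asked for in \cite{JSBPB}.

\begin{proposition}\label{prop:p}
With probability one, $\alpha^{(p)}_{X,t}=\phi_t(1/p)$ for all $t>0$ and $p>1$. In particular, the lacunarity exponent of $X$ equals $\beta^o_{X,t}$ at every time.
\end{proposition}

The bound $2\beta h-1$ is attained by all symmetric processes. In general, the dimension depends on the geometry of $\pi$, and even on its arithmetic.

\begin{corollary}\label{cor:ex}
In each case below, $\Delta(h,\theta)=k_0\beta h-(k_0-1)(1+\theta)$, with $\Delta=-\infty$ when $k_0=\infty$.
\begin{enumerate}[(i)]
\item The measure $\pi$ is symmetric, and $k_0=2$.
\item The measure $\pi$ is $\beta$-stable and its spectral measure has a finite support $S$. Here $k_0$ is the least cardinality of a subset of $S$ whose convex hull contains $0$, and $k_0=\infty$ if there is none.
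\item We have $d=1$ and $\pi=\sum_nr_n^{-\beta}(\delta_{r_n}+\delta_{-\omega r_n})$, with $r_n=2^{-2^n}$, $\beta\in(0,2)$ and $\omega\in(0,1]$. Here $k_0=p+q$ if $\omega=p/q$ in lowest terms, and $k_0=\infty$ if $\omega$ is irrational.
\end{enumerate}
\end{corollary}

For measures comparable to the isotropic stable one, we evaluate $D(\phi)$ on an infinite-dimensional class of profiles.

\begin{theorem}\label{th:stable}
Suppose that on the unit ball $\pi$ has a density lying between two positive multiples of $|x|^{-d-\alpha}$, with $\alpha\in(0,2)$. With probability one, the following holds for all $V\in\Oc$, a negative right-hand side meaning that the set is empty.
\begin{enumerate}[(i)]
\item If $\phi\in\Phi$ is non-constant and $\phi(1)=\phi(\infty)$, then, with $h=\phi(0)$, $\theta=\phi'(0+)$ and $w=\phi(\infty)$,
\[
\dimH(E(\phi)\cap V)=2\alpha h-1-\theta-d(w-h).
\]
\item If $0<h<w\le h_*$, then
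\[
\dimH\{t\in E_h\cap V:\beta^w_{X,t}=w\}=2\alpha h-1-(d+1)(w-h).
\]
\end{enumerate}
\end{theorem}

In particular, a stable sample path has frontiers with strictly concave arcs. We do not have a closed form of \eqref{eq:D} for general $\phi$, even in the stable case.

Our last result concerns the linear fractional stable motion
\[
Z_t=\int_\R\bigl\{(t-u)_+^{H-1/\alpha}-(-u)_+^{H-1/\alpha}\bigr\}\,M_\alpha(\dd u),
\]
where $M_\alpha$ is an $\alpha$-stable random measure with constant skewness.

\begin{corollary}\label{cor:lfsm}
Let $\alpha\in(1,2)$ and $H\in(1/\alpha,1)$, and let the skewness lie in $(-1,1)$. With probability one, for all $h<H$, $\theta>0$ and $V\in\Oc$,
\[
\dimH\{t\in V:\alpha_{Z,t}=h,\ \beta^o_{Z,t}=\theta\}=2\alpha(h-H)+1-\theta\bigl(1+(2\alpha+1)(H-1/\alpha)\bigr)
\]
if the right-hand side is positive. Otherwise the set is empty.
\end{corollary}

\section{L\'evy processes}\label{sec:levy}

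We write $(u,x)$ for a jump $x$ at time $u$. The jumps form a Poisson process of intensity $\dd u\,\pi(\dd x)$. When $h_*>1$ we remove the drift, so that $X$ is the sum of its jumps; this changes none of the exponents.

A \emph{level} is a rational number $v\in(0,h_*)$. For every level, $\int_{|x|\le1}|x|^{1/v}\pi(\dd x)<\infty$. Once a level is fixed, a jump is \emph{big} at scale $\ell$ if $|x|>\ell^v$. Constants $C$ may depend on the sample path, on $t$ and on fixed parameters, but never on $m$. From \cite{B14} we use in this section only \eqref{eq:apriori} and the estimate quoted in the proof of Lemma~\ref{lem:noise}.

\subsection{Pointwise estimates}

The first lemma says that $X$ is locally close to a step function with a bounded number of steps.

\begin{lemma}\label{lem:noise}
For each level $v$ there is an integer $K=K(v)$ such that, with probability one, the following holds on every bounded time interval for all large $m$.
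\begin{enumerate}[(i)]
\item Every interval of length $2\ell$ contains at most $K$ big jumps.
\item If $0\le u-u'\le\ell$, then $X_u-X_{u'}$ differs from the sum of the big jumps in $(u',u]$ by at most $Cm\ell^v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta\in(\beta,1/v)$ we have $\pi(|x|>\ell^v)\le C\ell^{-v\delta}$. So (i) fails with probability at most $C\ell^{-1+(K+1)(1-v\delta)}$, which is summable in $m$ if $K$ is large.

For (ii), we use \cite[Lemma 2.2]{B14}: if $1/v>\beta$, then almost surely, for large $m$, the compensated sum of the jumps of size at most $\ell^v$ has increments at most $Cm\ell^v$ over time $\ell$. If there is a Brownian part, then $v<1/2$ and its increments are $O(\ell^v)$. The remaining term is linear. If $v\le1$, its slope is at most $C+\int_{\ell^v<|x|\le1}|x|\,\pi(\dd x)$. If $v>1$, its slope is at most $\int_{|x|\le\ell^v}|x|\,\pi(\dd x)$. In both cases $|x|\le\ell^{v-1}|x|^{1/v}$ on the domain of integration, so the slope is $O(\ell^{v-1})$.
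\end{proof}

We next collect the properties of $N_\lambda$. It satisfies the triangle inequality, is invariant under translation of the positions, and is non-increasing in $\lambda$. Also,
\begin{equation}\label{eq:N0}
\max_j|x_j|\le N_0(\nu)\le\sum_j|x_j|,\qquad N_\lambda(\nu)\le\Bigl|\sum_jx_j\Bigr|+2\sum_j|x_j|\,|u_j-u_1|^{\lambda\wedge1}.
\end{equation}
The first inequality holds because $x_j$ is the mean value in $\xi$ of $e^{-i\xi u_j}\sum_lx_le^{i\xi u_l}$. The last follows from $|e^{iy}-1|\le2|y|^{\lambda\wedge1}$. If $\nu'$ is obtained from $\nu$ by multiplying the positions by $b\in(0,1]$, then
\begin{equation}\label{eq:dil}
b^\lambda N_\lambda(\nu)\le N_\lambda(\nu')\le N_\lambda(\nu).
\end{equation}

For $a\in(0,1]$, an \emph{$a$-cluster} of $\nu$ is a maximal set of atoms whose consecutive positions are less than $a$ apart. Its \emph{mass} is the sum of its $x_j$. Each $a$-cluster has a \emph{cut-off}: a smooth function $\chi$ equal to $1$ on the convex hull of the cluster, supported within distance $a/2$ of this hull, with $\|\chi^{(j)}\|_\infty\le C_ja^{-j}$ for all $j$. If $\nu$ has at most $K$ atoms, the support of $\chi$ has length at most $Ka$.

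\begin{lemma}\label{lem:fourier}
Let $\nu$ have at most $K$ atoms, all in $[-1,1]$, and let $\lambda>0$. The following holds with constants depending only on $K$ and $\lambda$.
\begin{enumerate}[(i)]
\item The mass of an $a$-cluster has norm at most $Ca^{-\lambda}N_\lambda(\nu)$. Moreover, $|\sum x_j|+|\sum u_jx_j|\le CN_\lambda(\nu)$.
\item If $\lambda$ is not an integer and $n=\lceil\lambda\rceil$, then $F_\nu(u)=\frac1{n!}\int(u-y)_+^n\,\nu(\dd y)$ satisfies $[F_\nu]_{n-\lambda,[-1,1]}\le CN_\lambda(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fourier inversion, a continuous compactly supported function $g$ satisfies
\begin{equation}\label{eq:dual}
\Bigl|\int g\,\dd\nu\Bigr|\le N_\lambda(\nu)\int|\hat g(\xi)|(1+|\xi|)^\lambda\,\dd\xi .
\end{equation}
For a cut-off $\chi$ we have $|\hat\chi(\xi)|\le Ca(1+a|\xi|)^{-\lceil\lambda\rceil-2}$, and $1+|\xi|\le a^{-1}(1+a|\xi|)$. This gives the first claim of (i). Now fix $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The second claim follows by taking $g(y)=\chi_0(y)$ and $g(y)=y\chi_0(y)$.

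For (ii), let $u,u'\in[-1,1]$, $b=|u-u'|$ and $g(y)=\chi_0(y)\bigl((u-y)_+^n-(u'-y)_+^n\bigr)/n!$. Then $\|g\|_1+\|g^{(n)}\|_1\le Cb$, and $g^{(n+1)}$ is a measure of total variation at most $C$. Hence
\[
|\hat g(\xi)|\le C(1+|\xi|)^{-n}\min\bigl(b,(1+|\xi|)^{-1}\bigr).
\]
Since $0<n-\lambda<1$, the integral in \eqref{eq:dual} is at most $Cb^{n-\lambda}$.
\end{proof}

Fix a level $v$ and a time $t>0$. For $\rho\in[1/8,1]$, let
\[
\nu^\rho_{t,m}=\sum x\,\delta_{(u-t)/\ell},
\]
where the sum is over the big jumps $(u,x)$ with $|u-t|<\rho\ell$. By Lemma~\ref{lem:noise}, for large $m$ this measure has at most $K$ atoms and
\begin{equation}\label{eq:step}
X_{t+\ell y}=\mathrm{const}+\nu^\rho_{t,m}\bigl((-\infty,y]\bigr)+R(y),\qquad|R(y)|\le Cm\ell^v,\qquad|y|<\rho .
\end{equation}
Put $\varsigma=1/(8K+8)$. We call $\rho\in[1/8,1/2]$ \emph{separating} if $\nu^1_{t,m}$ has no atom $y$ with $\rho\le|y|<\rho+\varsigma$. One of the $K+1$ radii $1/8+j\varsigma$, $0\le j\le K$, is separating. We write $\nu_{t,m}$ for the measure $\nu^\rho_{t,m}$ given by the smallest of these; its atoms lie in $(-1/4,1/4)$.

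\begin{proposition}\label{prop:path}
With probability one, the following holds for every level $v$, every $t>0$, every non-integer $\lambda>0$ and every $s\in(0,v)$.
\begin{enumerate}[(a)]
\item If $\phi_t(\lambda)>s$, then $N_\lambda(\nu^\rho_{t,m})\le C\ell^s$ for all large $m$ and all separating $\rho$.
\item If $N_\lambda(\nu^{\rho_m}_{t,m})\le C\ell^s$ for all large $m$ and some $\rho_m\in[1/8,1]$, then $\phi_t(\lambda)\ge s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n=\lceil\lambda\rceil$ and $\gamma=n-\lambda$. An $n$-fold primitive of the remainder $R$ in \eqref{eq:step}, with zero initial conditions at $0$, has $\gamma$-H\"older seminorm $O(m\ell^v)=O(\ell^s)$.

(a) Let $P$ be given by Definition~\ref{def:2ml}. The function $y\mapsto\ell^{-n}(I^nX-P)(t+\ell y)$ has $\gamma$-H\"older seminorm $O(\ell^s)$ on $(-1,1)$. Subtracting the primitive of $R$, we obtain a function $G$ such that
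\[
[G]_{\gamma,(-1,1)}\le C\ell^s,\qquad G^{(n+1)}=\nu^1_{t,m}-p_m
\]
in the sense of distributions, where $p_m(y)=\ell P^{(n+1)}(t+\ell y)$ is a polynomial of degree at most $\deg P$. Let $g\in C_c^\infty(-1,1)$ be supported in an interval of length $O(a)$ containing a point $y_0$, with $\|g^{(n+1)}\|_\infty=O(a^{-n-1})$. Integration by parts gives
\begin{equation}\label{eq:test}
\Bigl|\int g\,\dd\nu^1_{t,m}-\int g\,p_m\Bigr|=\Bigl|\int g^{(n+1)}\,(G-G(y_0))\Bigr|\le Ca^{-\lambda}\ell^s .
\end{equation}

We first bound $p_m$. Fix a nonzero smooth $g_0\ge0$ supported in $(0,\varsigma)$, and apply \eqref{eq:test} with $a=1$ to $g(y)=(y-\rho)^jg_0(y-\rho)$, for $0\le j\le\deg P$. These functions vanish at all atoms, because $\rho$ is separating. Norms on polynomials of bounded degree are equivalent, so $\sup_{[-1,1]}|p_m|\le C\ell^s$.

Now let $\xi\in\R$ and $a=\varsigma/(1+|\xi|)$. Apply \eqref{eq:test} to $g(y)=\chi(y)e^{i\xi y}$, where $\chi$ is the cut-off of an $a$-cluster of $\nu^\rho_{t,m}$. This function vanishes at all atoms of $\nu^1_{t,m}$ outside the cluster. Summing over the at most $K$ clusters gives
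\[
\Bigl|\int e^{i\xi y}\,\nu^\rho_{t,m}(\dd y)\Bigr|\le C(1+|\xi|)^\lambda\ell^s .
\]

(b) By \eqref{eq:step} and Lemma~\ref{lem:fourier}(ii), there are polynomials $P_m$ of degree at most $n$, vanishing at $t$, such that
\[
[I^nX-P_m]_{\gamma,B(t,\ell/8)}\le C\ell^{\lambda+s}.
\]
We conclude by Campanato's telescoping argument. The difference $P_m-P_{m+1}$ has seminorm $O(\ell^{\lambda+s})$ on $B(t,\ell/16)$. By scaling, its coefficient of $(u-t)^j$ is $O(\ell^{n+s-j})$ for $1\le j\le n$. Since $s>0$, these bounds are summable in $m$. Thus $P_m$ converges to a polynomial $P$, and $[P-P_m]_{\gamma,B(t,\ell/8)}\le C\ell^{\lambda+s}$. Definition~\ref{def:2ml} then gives $\phi_t(\lambda)\ge s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:p}]
Let $\lambda=1/p$. For any polynomial $P$, H\"older's inequality gives
\[
[I^1(X-P)]_{1-\lambda,B(t,\rho)}\le\|X-P\|_{L^p(B(t,\rho))}.
\]
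Hence $\alpha^{(p)}_{X,t}\le\phi_t(\lambda)$.

Conversely, let $0<s<\phi_t(\lambda)$ and fix a level $v>s$. Proposition~\ref{prop:path}(a) and Lemma~\ref{lem:fourier}(ii) show that the step function $S(y)=\nu_{t,m}((-\infty,y])$ has a primitive with $(1-\lambda)$-H\"older seminorm $O(\ell^s)$ on $[-1,1]$. On each of the at most $K+1$ intervals $J$ where $S$ is constant, this means $|S|\,|J|^{1/p}\le C\ell^s$. By \eqref{eq:step}, there are constants $c_m$ such that
\[
\ell^{-1/p}\|X-c_m\|_{L^p(B(t,\ell/8))}\le C\ell^s .
\]
It follows that $|c_m-c_{m+1}|\le C\ell^s$, so $c_m$ can be replaced by its limit. Therefore $\alpha^{(p)}_{X,t}\ge s$.
\end{proof}

\subsection{2-microlocal spectrum of L\'evy processes}

All our upper bounds come from a first-moment estimate. We say that $t$ \emph{meets} a family $\Pc$ if, for infinitely many $m$, there are an interval $[c,c+\ell]\ni t$ with $c\in(\ell/2)\Z$ and $k$ jumps $(u_j,x_j)$ such that $((u_j-c)/\ell,x_j)_{j\le k}\in\Pc_m$.

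\begin{lemma}\label{lem:cover}
\begin{enumerate}[(i)]
\item Let $A_m$ be random finite subsets of $\R$ with $\limsup_m\frac1m\log_2\mathbb E\#A_m\le a$, and let $b>0$. Almost surely, the set of $t$ such that $\operatorname{dist}(t,A_m)\le2^{-bm}$ infinitely often has dimension at most $a/b$, and it is empty if $a<0$.
\item Almost surely, the set of times which meet a given family $\Pc$ has dimension at most $\ind\Pc$, and it is empty if $\ind\Pc<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma\ge0$ and $\gamma>a/b$, the series $\sum_m\#A_m2^{-bm\gamma}$ converges almost surely, since its tail has finite expectation. This proves (i). For (ii), restrict to a bounded time interval and let $A_m$ be the set of the corresponding points $c$. By the multivariate Mecke formula \cite[Chapter 4]{LP}, $\mathbb E\#A_m\le C\ell^{-1}\ell^k\Pi_k(\Pc_m)$.
\end{proof}

The lower bounds come from a single construction. We call a family \emph{admissible} if there are a level $v$ and a number $c>0$ such that, for large $m$, all patterns in $\Pc_m$ satisfy $\ell^v<|x_j|\le\ell^c$ for every $j$. Note that the condition $\min_j|x_j|>\ell^v$ alone, for any real $v\in(0,h_*)$, implies
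\begin{equation}\label{eq:indbound}
\ind\Pc\le1-k(1-\beta v)<1 .
\end{equation}

\begin{proposition}\label{prop:cons}
Let $\mathfrak F$ be a countable collection of admissible families. With probability one, the following holds for every $V\in\Oc$ and every sequence $(\Pc^n)_{n\ge1}$ in $\mathfrak F$ with $\ind\Pc^n>0$ for all $n$.

There are scales $\ell_n=2^{-m_n}\to0$ and a nonempty set $G\subset V$ with $\dimH G\ge\liminf_n\ind\Pc^n$, such that for each $t\in G$ there are patterns $\nu_n\in\Pc^n_{m_n}$ satisfying
\begin{equation}\label{eq:profile}
\phi_t(\lambda)=h_*\wedge\liminf_{n\to\infty}\frac{\log N_\lambda(\nu_n)}{\log\ell_n}\qquad\text{for all non-integer }\lambda>0 .
\end{equation}
\end{proposition}

As in the proof of \cite[Theorem 2]{B14}, $G$ is a Cantor set whose points lie near chosen configurations of jumps and away from all other jumps. The notion of closeness below comes from \cite{J99}.

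\begin{proof}
A jump $(u,x)$ is \emph{$v$-close} to $t$ if $|u-t|\le|x|^{1/v}$. Let
\[
U_v(r)=\bigcup_{(u,x):\,|x|\le r}\bigl[u-2|x|^{1/v},\,u+2|x|^{1/v}\bigr].
\]

\step{Good blocks}
Fix $\Pc\in\mathfrak F$, a level $v$ for which it is admissible, and a rational $\delta\in(0,\ind\Pc)$. A \emph{block} is a dyadic interval $[b,b+L]$ of length $L=2^{-\lfloor\delta m\rfloor}$. For $0\le i<L/(4\ell)$, it contains the \emph{cell} $I_i=b+4i\ell+(0,\ell)$ and the \emph{target} $T_i=b+4i\ell+[3\ell,4\ell]$. The distance between a point of $I_i$ and a point of $T_i$ lies in $(2\ell,4\ell)$. The block is \emph{good} if the following holds for some $i$.
\begin{enumerate}[(G1)]
\item The jumps in $I_i$ with size in $(\ell^v,1/m]$ form, in some order and after rescaling $I_i$ to $(0,1)$, a pattern of $\Pc_m$.
\item No other jump with size in $(\ell^v,1/m]$ is $v$-close to a point of $T_i$.
\item $|T_i\cap U_v(\ell^v)|\le\ell/2$.
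\end{enumerate}

Let $\eta_m=\int_{|x|\le1/m}|x|^{1/v}\pi(\dd x)$, which tends to $0$. The expected number of jumps in $I_i$ with size in $(\ell^v,1/m]$ is at most $\eta_m$. The events (G1) are independent for different $i$, and for large $m$ their common probability $q$ satisfies
\[
e^{-\eta_m}\,\ell^k\,\Pi_k(\Pc_m)/k!\le q\le\eta_m .
\]
Since $\delta<\ind\Pc$, we have $qL/\ell\to\infty$ along a subsequence of $m$. Along it, with probability tending to $1$, there is a first index $\tau$ at which (G1) holds.

Condition on $\tau=i$. Each earlier cell is conditioned, independently of the others, on an event of probability $1-q$. The jumps outside $I_0\cup\dots\cup I_i$, and those with size outside $(\ell^v,1/m]$, are not conditioned. So the conditional expected number of jumps violating (G2) is at most
\[
\frac1{1-q}\int_{\ell^v<|x|\le1/m}\bigl(\ell+2|x|^{1/v}\bigr)\,\pi(\dd x)\le\frac{3\eta_m}{1-q}.
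\]
The conditional expectation of $|T_i\cap U_v(\ell^v)|$ is at most $4\ell\eta_m$, so (G3) fails with conditional probability at most $8\eta_m$.

Thus the probability that a block is not good tends to $0$ along the subsequence, uniformly in the block. Choose a deterministic infinite set $\mathcal M(\Pc,v,\delta)$ of integers along which this bound is summable. Almost surely, along this set, the number of blocks in any bounded interval which are not good is $o(1/L)$. We work on the event where this holds for all the countably many triples $(\Pc,v,\delta)$, where Proposition~\ref{prop:path} holds, and where $\sum(|x|\wedge1)^{1/v}$, taken over the jumps in any bounded interval, is finite for every level $v$. The rest of the proof is deterministic.

\step{Construction}
Let $k_n$ be the number of atoms in $\Pc^n$. Choose levels $v_0\le v_1\le\cdots$ tending to $h_*$ and numbers $c_n>0$ such that $\Pc^n$ is admissible with $v_n$ and $c_n$. Choose rationals $\delta_n\in(0,\ind\Pc^n)$ with $\delta_n>\ind\Pc^n-1/n$.

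Generation $0$ consists of one closed dyadic interval $T^0\subset V$ of length $\ell_0<1$. Choose $r_0\in(0,1)$ so small that $|T^0\cap U_{v_0}(r_0)|\le\ell_0/2$.

Suppose that generation $n-1$ is a finite collection of dyadic intervals $T$ of length $\ell_{n-1}$, each satisfying $|T\cap U_{v_{n-1}}(r_{n-1})|\le\ell_{n-1}/2$. For $m_n\in\mathcal M(\Pc^n,v_n,\delta_n)$, let $\ell_n=2^{-m_n}$ and $r_n=\ell_n^{v_n}$, and let $L_n$ be the length of the blocks. Take $m_n$ so large that at most $\ell_{n-1}/(4L_n)$ blocks in $T^0$ are not good, and that
\begin{equation}\label{eq:choice}
\begin{gathered}
m_n\ge k_n,\qquad r_n<r_{n-1},\qquad L_n\le\min\bigl(\ell_{n-1}/8,\ m_n^{-1/v_{n-1}}\bigr),\\
\ell_n^{c_n}\le\ell_{n-1}^{h_*},\qquad8\ell_n^{1/n}\le\ell_{n-1}.
\end{gathered}
\end{equation}
At least half of the blocks in $T$ contain a point outside $U_{v_{n-1}}(r_{n-1})$. Hence at least $\ell_{n-1}/(4L_n)\ge2$ of them both contain such a point and are good. In each of these, select one target satisfying (G1)--(G3). These targets are the children of $T$, and by (G3) the induction continues.

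Let $G$ be the intersection over $n$ of the unions of the intervals of generation $n$, with the finitely many times of jumps larger than $r_0$ removed. This set is uncountable.

\step{Hausdorff dimension}
Let $\mu$ be the probability measure which divides the mass of each interval equally among its children. It has no atoms, so $\mu(G)=1$. A child of generation $n$ receives at most the fraction $4L_n/\ell_{n-1}$ of the mass of its parent, and by \eqref{eq:choice} this fraction is at most $\ell_n^{\delta_n-1/n}$.

Let $0<\gamma<\liminf_n\ind\Pc^n$, so that $\gamma<1$ by \eqref{eq:indbound}. For large $n$, every interval of generation $n$ has mass at most $\ell_n^\gamma$. A ball $B$ of radius $\rho\in[\ell_n,\ell_{n-1})$ meets at most $C(1+\rho/L_n)$ intervals of generation $n$, since there is at most one in each block. If $\rho\le L_n$, then $\mu(B)\le C\ell_n^\gamma\le C\rho^\gamma$. If $\rho>L_n$, then
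\[
\mu(B)\le C\,\frac{\rho}{L_n}\cdot\frac{L_n}{\ell_{n-1}}\,\ell_{n-1}^\gamma\le C\rho^\gamma .
\]
The mass distribution principle \cite[Chapter 4]{F03} gives $\dimH G\ge\gamma$.

\step{2-microlocal frontier}
Let $t\in G$, and let $\nu_n$ be the pattern attached to the target of generation $n$ which contains $t$. The jumps of $\nu_n$ are at a distance from $t$ in $(2\ell_n,4\ell_n)$. We claim that
\begin{equation}\label{eq:only}
\text{a jump with size in }(r_n,r_{n-1}]\text{ which is }v_{n-1}\text{-close to }t\text{ belongs to }\nu_n .
\end{equation}
If its size is at most $1/m_n$, this follows from (G2), since the jump is also $v_n$-close to $t$. If $|x|>1/m_n$, then $|x|^{1/v_{n-1}}\ge L_n$. The block of $t$ contains a point at distance more than $2|x|^{1/v_{n-1}}$ from the jump, so the jump is not $v_{n-1}$-close to $t$. This proves \eqref{eq:only}. In particular, $t$ is not a jump time.

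Fix a level $v$ and let $m$ be large. Every big jump in $B(t,\ell)$ is $v$-close to $t$. The sizes of these jumps tend to $0$ with $\ell$, and $v_n\ge v$ for large $n$, so by \eqref{eq:only} each of them belongs to one of the patterns. Let $n$ be the first index with $4\ell_n\le\ell$. The earlier patterns lie outside $B(t,\ell)$, because $\ell$ is dyadic. The jumps of the later patterns have size at most $\ell_n^{h_*}\le\ell^v$. Hence $\nu^1_{t,m}$ consists exactly of the jumps of $\nu_n$ which are larger than $\ell^v$.

By Lemma~\ref{lem:noise}, at most $K$ jumps of $\nu_n$ are larger than $\ell_n^v$. So the omitted jumps have total size at most $K\ell^v+m_n\ell_n^v\le Cm\ell^v$. By \eqref{eq:N0} and \eqref{eq:dil},
\begin{equation}\label{eq:compare}
(\ell_n/\ell)^\lambda N_\lambda(\nu_n)-Cm\ell^v\le N_\lambda(\nu^1_{t,m})\le N_\lambda(\nu_n)+Cm\ell^v .
\end{equation}

Let $\Lambda$ be the lower limit in \eqref{eq:profile}. It is nonnegative because $N_\lambda(\nu_n)\le m_n$. If $0<s<\Lambda\wedge v$, the upper bound in \eqref{eq:compare} and Proposition~\ref{prop:path}(b) give $\phi_t(\lambda)\ge s$.

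Conversely, let $0<s<\phi_t(\lambda)\wedge v$ and take $\ell=8\ell_n$. Then $\rho=1/2$ is separating and $\nu^{1/2}_{t,m}=\nu^1_{t,m}$. Proposition~\ref{prop:path}(a) and the lower bound in \eqref{eq:compare} give $N_\lambda(\nu_n)\le C\ell_n^s$, so $\Lambda\ge s$. Letting $v\uparrow h_*$ and using $\phi_t\le h_*$, we obtain \eqref{eq:profile}.
\end{proof}

One more lemma is needed for the critical case $D(\phi)=0$.

\begin{lemma}\label{lem:pos}
Let $f$ be positive and bounded, $0<v<v'<h_*$ and $0<z<z'$. If $\Pc=\Pc(k,v,f,\lambda_0,z)$ has nonnegative index, then $\Pc'=\Pc(k,v',f,\lambda_0,z')$ has positive index.
\end{lemma}

\begin{proof}
Suppose $k\ge2$. Choose $\tau<1$ with $\tau v'\ge v$ and $\tau z'\ge z$, and set $m'=\lceil\tau m\rceil$. Since $\ell\le2^{-m'}\le\ell^\tau$, we have $\Pc_m\subset\Pc'_{m'}$. Since $2^{-m'}\ge\ell^\tau/2$, it follows that $\ind\Pc'\ge(k-1)(1-\tau)/\tau>0$.

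Suppose $k=1$, so that $N_\lambda(\nu)=|x_1|$ for all $\lambda$. Some $\Pc_m$ is nonempty, hence $v\wedge z\ge\bar f:=\sup f$. Now $\Pc'_m$ contains $[0,1]\times\{\ell^{v'\wedge z'}<|x|\le\ell^{\bar f}\}$, with $v'\wedge z'>\bar f$. Every small shell $\{r/2<|x|\le r\}$ lies in one of these annuli with $\ell^{\bar f}\asymp r$. By the definition of $\beta$, $\ind\Pc'\ge\beta\bar f>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal F$ be the countable set of positive continuous functions on $[0,\infty)$ which are piecewise affine with finitely many rational vertices and are eventually constant. Let $\mathfrak F$ consist of the families $\Pc(k,v,f,\lambda,z)$ with $v$ a level, $f\in\mathcal F$ and $\lambda,z$ rational. They are admissible by \eqref{eq:N0}. We work on the event where Proposition~\ref{prop:cons} holds for $\mathfrak F$ and Lemma~\ref{lem:cover}(ii) holds for each of its members. This event does not depend on $\phi$.

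\step{Hausdorff dimension (upper bound)}
Let $(\lambda_0,\eps)$ be as in \eqref{eq:D}. Choose:
\begin{itemize}
\item a level $v\in(h_*-2\eps,h_*-\eps)$;
\item $f\in\mathcal F$ with $\phi-4\eps\le f\le\phi-3\eps$;
\item a non-integer rational $\lambda_1>\lambda_0$ with $\phi(\lambda_1)<\phi(\lambda_0)+\eps$;
\item a rational $z\in(\phi(\lambda_0)+2\eps,\phi(\lambda_0)+3\eps)$.
\end{itemize}
Then $\phi(\lambda_1)<z<v$, and $\Pc(k,v,f,\lambda_1,z)$ is contained in the family appearing in \eqref{eq:D}.

Let $t\in E(\phi)$. Cut $[0,\infty)$ at finitely many non-integer points so that $\phi$ varies by less than $\eps/2$ on each piece. At the left endpoint $\lambda'$ of each piece,
\[
N_{\lambda'}(\nu_{t,m})\le C\ell^{\phi(\lambda')-2\eps}\qquad\text{for large }m.
\]
For $\lambda'>0$ this is Proposition~\ref{prop:path}(a). For $\lambda'=0$ it follows from \eqref{eq:N0}, because $\alpha_{X,t}=\phi(0)$ bounds the jumps in $B(t,\ell)$. Since $N_\lambda$ is non-increasing in $\lambda$, for large $m$ we get $N_\lambda(\nu_{t,m})\le\ell^{f(\lambda)}$ for all $\lambda\ge0$.

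On the other hand, Proposition~\ref{prop:path}(b) shows that $N_{\lambda_1}(\nu_{t,m})\ge\ell^z$ for infinitely many $m$. The ball $B(t,\ell/4)$ lies in an interval $[c,c+\ell]$ with $c\in(\ell/2)\Z$. So $t$ meets $\Pc(k,v,f,\lambda_1,z)$ for some $k\le K$. By Lemma~\ref{lem:cover}, $\dimH E(\phi)\le D(\phi)$, and $E(\phi)$ is empty if $D(\phi)<0$.

\step{Hausdorff dimension (lower bound)}
Assume $D(\phi)\ge0$. Let $(\lambda_n)$ list, each infinitely often, the non-integer rationals $\lambda>0$ with $\phi(\lambda)<h_*$. Choose $\eps_n\to0$ such that $(\lambda_n,\eps_n)$ is allowed in \eqref{eq:D}. By \eqref{eq:indbound}, the supremum over $k$ in \eqref{eq:D} is attained at some $k_n$.

Choose a level $v_n>h_*-\eps_n$, a function $f_n\in\mathcal F$ with $\phi-5\eps_n\le f_n\le\phi-4\eps_n$, and a rational $z_n\in(\phi(\lambda_n)+4\eps_n,\phi(\lambda_n)+5\eps_n)$. The family $\Pc^n=\Pc(k_n,v_n,f_n,\lambda_n,z_n)$ has index at least $D(\phi)$ by inclusion, and its index is positive by Lemma~\ref{lem:pos}.

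Proposition~\ref{prop:cons} gives a nonempty $G\subset V$ with $\dimH G\ge D(\phi)$. Let $t\in G$, and let $\lambda>0$ be a non-integer rational. Since $f_n\to\phi$, formula \eqref{eq:profile} gives $\phi_t(\lambda)\ge\phi(\lambda)$. If $\phi(\lambda)<h_*$, the reverse inequality follows from the indices $n$ with $\lambda_n=\lambda$. If $\phi(\lambda)=h_*$, it is automatic. By continuity $\phi_t=\phi$, so $G\subset E(\phi)$.
\end{proof}

\subsection{Oscillating singularities of L\'evy processes}

We first show that, near an oscillating singularity, the dominant jumps must be cancelled at short range.

\begin{lemma}\label{lem:cluster}
With probability one, the following holds for every level $v$ and every $t>0$ with $h=\alpha_{X,t}\in(0,v)$. If $h_1>h$ and $0\le\theta_1<\beta^o_{X,t}$, there is $\eps_0>0$ such that, for infinitely many $m$, a largest atom $x_1$ of $\nu_{t,m}$ satisfies $|x_1|\ge\ell^{h_1}$ and lies in an $\ell^{\theta_1}$-cluster whose mass has norm at most $|x_1|^{1+\eps_0}$.
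\end{lemma}

\begin{proof}
Since $\phi_t'(0+)>\theta_1$, there are $\lambda\in(0,1)$ and $s$ with $h+\theta_1\lambda<s<v\wedge\phi_t(\lambda)$. Choose $h_2$ with $h<h_2<h_1\wedge(s-\theta_1\lambda)$, and $\lambda'\in(0,1)$ with $\phi_t(\lambda')<h_2$. By Proposition~\ref{prop:path}(b) at $\lambda'$ and \eqref{eq:N0}, we have $|x_1|\ge\ell^{h_2}$ for infinitely many $m$.

For such $m$, Proposition~\ref{prop:path}(a) and Lemma~\ref{lem:fourier}(i) bound the mass of the cluster by
\[
C\ell^{s-\theta_1\lambda}\le C|x_1|^{(s-\theta_1\lambda)/h_2}.
\]
The last exponent exceeds $1$, and $|x_1|\to0$ because $t$ is not a jump time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:osc}]
All auxiliary parameters below range over fixed countable sets, so a single event of probability one serves for all $h$, $\theta$ and $V$.

\step{Hausdorff dimension (upper bound)}
Fix a level $v>h$ and rationals $h_1>h$ and $\theta_1>0$. Let $t\in E_h$ satisfy $\beta^o_{X,t}>\theta_1$, and take any rational $\eps\in(0,\eps_0/2)$, with $\eps_0$ given by Lemma~\ref{lem:cluster}.

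For each $m$ given by that lemma, let $r=2^{-i}$ satisfy $r/2<|x_1|\le r$. Then $\ell\le r^{1/h_1}$, and $r\to0$. Remove from the cluster the atoms of size at most $r^{1+2\eps}$. For small $r$, the sum of the remaining atoms has norm at most $(K+1)r^{1+2\eps}\le r^{1+\eps}$. We thus obtain jumps $(u_j,x_j)_{j\le k}$, with $2\le k\le K$, such that
\[
(x_j)_{j\le k}\in C_k(r,\eps),\qquad|u_j-u_1|\le Kr^{(1+\theta_1)/h_1},\qquad|t-u_1|\le r^{1/h_1}.
\]
In a bounded time interval, the expected number of tuples of jumps satisfying the first two conditions is at most
\[
Cr^{(k-1)(1+\theta_1)/h_1}\,\pi^{\otimes k}\bigl(C_k(r,\eps)\bigr).
\]
By Lemma~\ref{lem:cover}(i), $t$ belongs, for some $k\le K$, to a set of dimension at most $h_1\kappa_k(\eps)-(k-1)(1+\theta_1)$. This set depends only on $(k,\eps,v,h_1,\theta_1)$, and it is empty if that number is negative.

We may take $\eps$ below any prescribed bound. Taking countable unions and letting $h_1\downarrow h$, we get
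\begin{equation}\label{eq:upper}
\dimH\{t\in E_h:\beta^o_{X,t}>\theta_1\}\le\Delta(h,\theta_1),
\end{equation}
and the set is empty if $\Delta(h,\theta_1)<0$. Letting $\theta_1\uparrow\theta$ gives the upper bounds for a prescribed $\theta$. Finally, $\widehat E_h$ is the union of the sets in \eqref{eq:upper} over rational $\theta_1>0$, and $\Delta(h,\theta_1)\le\Delta(h,0)-\theta_1$. This gives the upper bound in \eqref{eq:osc}, including the emptiness when $\Delta(h,0)\le0$.

\step{Hausdorff dimension (lower bound)}
For each $k$, fix a sequence of values $\eps\to0$ along which $\kappa_k(\eps)\to\kappa_k$. For such an $\eps$, and rationals $g,p>0$ with $(1+2\eps)g<h_*$, let $\mathcal R(k,\eps,g,p)$ be the admissible family defined by
\[
(x_j)_{j\le k}\in C_k(r,\eps)\ \text{ for some }r=2^{-i}\in[\ell^g,2^g\ell^g],\qquad\ell^p\le|u_j-u_l|\le2k\ell^p\quad(j\ne l).
\]
Every small dyadic $r$ occurs for some $m$, and the set of allowed positions has Lebesgue measure $\asymp\ell^{(k-1)p}$. Hence
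\[
\ind\mathcal R(k,\eps,g,p)\ge g\,\kappa_k(\eps)-(k-1)(1+p).
\]
Each atom of such a pattern is an $\ell^p$-cluster by itself. So Lemma~\ref{lem:fourier}(i) and \eqref{eq:N0} give, for $\lambda\in(0,1)$,
\begin{equation}\label{eq:R}
C^{-1}\ell^{g+p\lambda}\le N_\lambda(\nu)\le C\bigl(\ell^{g(1+\eps)}+\ell^{g+p\lambda}\bigr),
\end{equation}
where $C$ depends only on $k$, $\lambda$ and $h_*$.

Let $\theta>0$ and $0<\gamma<\Delta(h,\theta)$. Choose $k$ and $\eps$ such that $(1+2\eps)h<h_*$ and $h\kappa_k(\eps)-(k-1)(1+\theta)>\gamma$. Apply Proposition~\ref{prop:cons} to the families $\mathcal R(k,\eps,g_n,p_n)$, where the rationals $(g_n,p_n)$ tend to $(h,\theta)$ and are close enough to it for all indices to exceed $\gamma$. We obtain $G\subset V$ with $\dimH G\ge\gamma$. By \eqref{eq:profile} and \eqref{eq:R}, every $t\in G$ satisfies
\[
\phi_t(\lambda)=h+\theta\lambda\qquad\text{for }0<\lambda<\min(1,\eps h/\theta).
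\]
So $\alpha_{X,t}=h$ and $\beta^o_{X,t}=\theta$. Letting $\gamma\uparrow\Delta(h,\theta)$ proves the claim for a prescribed $\theta$. Letting then $\theta\downarrow0$ proves the lower bound in \eqref{eq:osc}.
\end{proof}

\subsection{Some classes of L\'evy processes}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
We have $\kappa_k\le k\beta$, and $k\beta h-(k-1)(1+\theta)$ decreases with $k$. It therefore suffices to show that $\kappa_k=-\infty$ for $2\le k<k_0$ and that $\kappa_{k_0}\ge k_0\beta$.

(i) Partition the shell $A=\{r/2<|x|\le r\}$ into $O(r^{-d\eps})$ sets $A_i$ of diameter at most $r^{1+\eps}$. For small $r$, $A_i\times(-A_i)\subset C_2(r,\eps)$. By symmetry and the Cauchy--Schwarz inequality,
\[
\pi^{\otimes2}\bigl(C_2(r,\eps)\bigr)\ge\sum_i\pi(A_i)^2\ge C^{-1}r^{d\eps}\pi(A)^2 .
\]
Hence $\kappa_2(\eps)\ge2\beta-d\eps$.

(ii) If $k<k_0$, any $k$ vectors with directions in $S$ satisfy $|\sum x_j|\ge C^{-1}\sum|x_j|$. So $C_k(r,\eps)$ is a null set for small $r$. For $k=k_0$, write $\sum_ja_je_j=0$ with $e_j\in S$ and $0<a_j\le a_1=1$. The tuples $x_j=\rho_je_j$ with $|\rho_j-\frac34a_jr|\le r^{1+\eps}/k_0$ belong to $C_{k_0}(r,\eps)$ for small $r$. They have measure at least $C^{-1}r^{k_0(\eps-\beta)}$.

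(iii) Let $\eps<1/2$ and let $r$ be small. A tuple of atoms in $C_k(r,\eps)$ then involves a single index $n$, and $r_n\asymp r$. Its sum is $(i-j\omega)r_n$ with $i+j=k$. For $k<k_0$ this is at least $C^{-1}r$ in absolute value, which is impossible. For $\omega=p/q$, the tuple made of $p$ copies of $r_n$ followed by $q$ copies of $-\omega r_n$ lies in $C_{k_0}(r_n,\eps)$, and it has mass $r_n^{-k_0\beta}$.
\end{proof}

We now turn to Theorem~\ref{th:stable}, in which $\beta=\alpha$. A single upper bound serves for both parts and for Section~\ref{sec:lfsm}.

\begin{lemma}\label{lem:stable}
Under the assumption of Theorem~\ref{th:stable}, with probability one, for all $0<h<w\le h_*$ and $\theta\ge0$, the set
\[
\{t>0:\ 0<\alpha_{X,t}\le h,\ \beta^o_{X,t}\ge\theta,\ \beta^w_{X,t}\ge w\}
\]
has dimension at most $2\alpha h-1-d(w-h)-\max(\theta,w-h)$. It is empty if this number is negative.
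\end{lemma}

\begin{proof}
Choose rationals $h<h_1<w_1<w$, a level $v>w_1$, and a rational $\theta_1\in[0,\theta)$, with $\theta_1=0$ if $\theta=0$. Let $t$ be in the set. Its profile is not constant, so $\beta^o_{X,t}>\theta_1$.

Take $m$ as in Lemma~\ref{lem:cluster}, and large. The cluster of $x_1$ has mass at most $|x_1|/2$, so it contains another atom $x_2$ with $|x_2|\ge|x_1|/(2K)$. Next, choose a non-integer $\lambda$ and $s$ with $w_1<s<v\wedge\phi_t(\lambda)$. Proposition~\ref{prop:path}(a) and Lemma~\ref{lem:fourier}(i) bound the moments of order $0$ and $1$ of $\nu_{t,m}$ by $C\ell^s$. Hence, for some $2\le k\le K$, $t$ meets the family of $k$-patterns defined by
\begin{gather*}
\ell^v<|x_j|\le1,\qquad|x_1|\ge\ell^{h_1},\qquad|x_2|\ge\ell^{h_1}/(2K),\qquad|u_1-u_2|\le K\ell^{\theta_1},\\
\Bigl|\sum_jx_j\Bigr|\le\ell^{w_1},\qquad\Bigl|\sum_ju_jx_j\Bigr|\le\ell^{w_1}.
\end{gather*}

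We estimate $\Pi_k$ of this set by integrating the variables in turn.
\begin{itemize}
\item Given all the others, $u_1$ lies in a set of length at most $C\ell^{\max(\theta_1,w_1-h_1)}$.
\item Given $x_2,\dots,x_k$, the jump $x_1$ lies in a ball of radius $\ell^{w_1}$ and has norm at least $\ell^{h_1}$. This contributes at most $C\ell^{dw_1-(d+\alpha)h_1}$.
\item The pair $(u_2,x_2)$ contributes at most $C\ell^{-\alpha h_1}$.
\item Each further pair contributes at most $C\ell^{-\alpha v}\le C\ell^{-1}$.
\end{itemize}
The index is therefore at most $2\alpha h_1-1-d(w_1-h_1)-\max(\theta_1,w_1-h_1)$. We apply Lemma~\ref{lem:cover}(ii) to these countably many families and let $(h_1,w_1,\theta_1)\to(h,w,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
In (i), concavity gives $w-h=\phi(1)-\phi(0)\le\theta$, so the upper bound follows from Lemma~\ref{lem:stable}. The upper bound in (ii) is the case $\theta=0$ of that lemma. The lower bound in (ii) follows from (i) applied to $\phi(\lambda)=h+(w-h)(\lambda\wedge1)$. It remains to prove the lower bound in (i), when $\Gamma:=2\alpha h-1-\theta-d(w-h)$ is nonnegative.

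For rationals $p>0$ and $0<g<z\le h_*$, let $\mathcal Q(g,p,z)$ be the admissible family of $2$-patterns defined by
\[
\ell^g\le|x_1|\le2\ell^g,\qquad\ell^z\le|x_1+x_2|\le2\ell^z,\qquad\ell^p\le|u_1-u_2|\le2\ell^p .
\]
Its $\Pi_2$-measure is $\asymp\ell^{p}\,\ell^{-\alpha g}\,\ell^{dz-(d+\alpha)g}$, so
\[
\ind\mathcal Q(g,p,z)=2\alpha g-1-p-d(z-g).
\]
Its patterns satisfy, with constants depending only on $\lambda>0$,
\begin{equation}\label{eq:pair}
N_\lambda(\nu)\asymp\ell^{\,z\wedge(g+p(\lambda\wedge1))}.
\end{equation}
The upper bound is \eqref{eq:N0}, applied with the two atoms exchanged. The lower bound follows from Lemma~\ref{lem:fourier}(i), which bounds each of $|x_1+x_2|$, $|x_1||u_1-u_2|$ and $\ell^{p\lambda}|x_1|$ by $CN_\lambda(\nu)$.

Let $\lambda_0>0$ be a rational with $\phi(\lambda_0)<w$, so that $\lambda_0<1$. Let $g+p\lambda$ be a supporting line of $\phi$ at $\lambda_0$. Then $h\le g<w$ and $0<p\le\theta$. Since $\phi(\lambda)=\phi(\lambda\wedge1)$, the function
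\[
\lambda\mapsto w\wedge\bigl(g+p(\lambda\wedge1)\bigr)
\]
is at least $\phi$. It equals $\phi$ at $\lambda_0$ and wherever $\phi=w$.

List these rationals $\lambda_0$, each infinitely often. If $(g,p)$ is the line attached to the $n$-th term, choose rationals $g_n,p_n,z_n$ within $1/n$ of $g,p,w$, with $g\le g_n<z_n\le w$ and $0<p_n<p$. Then $\ind\mathcal Q(g_n,p_n,z_n)>\Gamma\ge0$. Proposition~\ref{prop:cons} gives a nonempty $G\subset V$ with $\dimH G\ge\Gamma$. By \eqref{eq:profile} and \eqref{eq:pair}, every $t\in G$ satisfies $\phi_t=\phi$ at all positive non-integer rationals, hence everywhere.
\end{proof}

\section{Linear fractional stable motion}\label{sec:lfsm}

Let $X_t=M_\alpha([0,t])$ and $\lambda_*=H-1/\alpha\in(0,1)$. The process $X$ satisfies the assumption of Theorem~\ref{th:stable}, with $d=1$ and $h_*=1/\alpha$. We use two known facts. First, with probability one, $\sigma_{Z,t}=\sigma_{X,t}+\lambda_*$ for all $t>0$ \cite[proof of Theorem 3]{B14}. Second, since $Z$ is locally H\"older continuous, $\alpha_{Z,t}=-\inf\{s':\sigma_{Z,t}(s')\ge0\}$ \cite{M98}. In terms of the profile of $X$, these give
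\begin{equation}\label{eq:Z}
\alpha_{Z,t}=\lambda_*+\phi_t(\lambda_*),\qquad\beta^o_{Z,t}=\phi_t'(\lambda_*+).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:lfsm}]
Set $y=h-\lambda_*<1/\alpha$ and $h_0=y-\theta\lambda_*$. The right-hand side in the corollary equals
\[
\Gamma:=2\alpha h_0-1-\theta-(y-h_0).
\]

Suppose that $\alpha_{Z,t}=h$ and $\beta^o_{Z,t}=\theta$. By \eqref{eq:Z} and concavity, $\phi_t(0)\le h_0$, $\phi_t'(0+)\ge\theta$ and $\phi_t(\infty)>y$. Since $\phi_t$ is not constant, \eqref{eq:apriori} also gives $\phi_t(0)>0$. So $t$ belongs to the set of Lemma~\ref{lem:stable} with parameters $(h_0,\theta,w)$, for some rational $w\in(y,1/\alpha)$. For each such $w$, the bound in that lemma is strictly less than $\Gamma$. This proves the upper bound, and the emptiness when $\Gamma\le0$.

If $\Gamma>0$, then $h_0>0$. For $w>y$ close to $y$, the profile $\phi(\lambda)=w\wedge(h_0+\theta\lambda)$ belongs to $\Phi$ and satisfies $\phi(1)=w$, because $\lambda_*<1$. By \eqref{eq:Z}, every $t\in E(\phi)$ has $\alpha_{Z,t}=h$ and $\beta^o_{Z,t}=\theta$. By Theorem~\ref{th:stable}(i), $\dimH(E(\phi)\cap V)=\Gamma-(w-y)$. Letting $w\downarrow y$ completes the proof.
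\end{proof}

\begin{thebibliography}{99}

\bibitem{AJLMW} P. Abry, S. Jaffard, R. Leonarduzzi, C. Melot and H. Wendt. Multifractal analysis based on $p$-exponents and lacunarity exponents. arXiv:1505.06885, 2015.

\bibitem{ABJM} A. Arneodo, E. Bacry, S. Jaffard and J.-F. Muzy. Singularity spectrum of multifractal functions involving oscillating singularities. \emph{J. Fourier Anal. Appl.} 4 (1998), 159--174.

\bibitem{B14} P. Balan\c{c}a. Fine regularity of L\'evy processes and linear (multi)fractional stable motion. \emph{Electron. J. Probab.} 19 (2014), no. 101, 1--37. Statements are numbered as in arXiv:1302.3140.

\bibitem{BFJS} J. Barral, N. Fournier, S. Jaffard and S. Seuret. A pure jump Markov process with a random singularity spectrum. \emph{Ann. Probab.} 38 (2010), 1924--1946.

\bibitem{D09} A. Durand. Singularity sets of L\'evy processes. \emph{Probab. Theory Related Fields} 143 (2009), 517--544.

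\bibitem{DJ12} A. Durand and S. Jaffard. Multifractal analysis of L\'evy fields. \emph{Probab. Theory Related Fields} 153 (2012), 45--96.

\bibitem{F03} K. Falconer. \emph{Fractal Geometry}. Second edition, Wiley, 2003.

\bibitem{J99} S. Jaffard. The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields} 114 (1999), 207--227.

\bibitem{J00} S. Jaffard. On lacunary wavelet series. \emph{Ann. Appl. Probab.} 10 (2000), 313--329.

\bibitem{JSBPB} S. Jaffard, G. Sa\"es, W. Ben Nasr, F. Palacin and V. Billat. A review of univariate and multivariate multifractal analysis illustrated by the analysis of marathon runners physiological data. arXiv:2209.14612, 2022.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{M98} Y. Meyer. \emph{Wavelets, Vibrations and Scalings}. CRM Monograph Series 9, American Mathematical Society, 1998.

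\bibitem{SLV} S. Seuret and J. L\'evy V\'ehel. A time domain characterization of 2-microlocal spaces. \emph{J. Fourier Anal. Appl.} 9 (2003), 473--495.

\bibitem{Y18} X. Yang. Multifractality of jump diffusion processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 2042--2074.

\end{thebibliography}

\end{document}
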